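\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\idis}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\win}{\mathord{\boxplus}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Mod}{\mathscr{M}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\INQML}{\mathrm{InqML}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{A Short Route to the First-Order Framework\\
for Inquisitive Modal Logic}
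\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mei\ss ner and Otto translated inquisitive modal logic $\INQML$ into
first-order logic over two-sorted pseudo-models. They used the translation
to prove compactness, a Hennessy--Milner theorem and two van Benthem style
characterisations. We give simpler proofs of all these results. Our
translation has quadratic size and is verified by one short induction, with
no normal form or flatness lemma beforehand. The Hennessy--Milner theorem
and both characterisations follow from a single lemma on saturated
structures, without characteristic formulae or an
Ehrenfeucht--Fra\"\i ss\'e theorem.
\end{abstract}

\section{Introduction}

\emph{Inquisitive logic}~\cite{CR} admits questions as formulae alongside
assertions. Like team semantics, it evaluates a formula at a set of possible
worlds, called an information state. For instance, a state supports the
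question \emph{whether~$p$} if the truth value of $p$ is constant on it.
Inquisitive modal logic $\INQML$~\cite{Cthesis} adds two modalities, which
are interpreted in models that assign to each world a downward closed family
of states.

Such a model can be encoded as a relational structure with one sort for
worlds and one for states. There are two obstacles to applying classical
model theory to this encoding. Downward closure is not a first-order
condition, and the semantics refers to states that the second sort may not
contain. Mei\ss ner and Otto~\cite{MO} removed the first obstacle by passing
to \emph{pseudo-models}, which need not be downward closed. Their central
result removes the second: $\INQML$ translates into first-order logic $\FO$
over all relational pseudo-models, by direct induction on the unrestricted
syntax. We reprove this result and its applications in~\cite{MO}.

Earlier translations either assume that enough states are present or rest on
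a separate structure theorem. Those of Ciardelli and Otto~\cite{CO} need
closure conditions on the second sort. The normal form by
\emph{resolutions}~\cite{Cthesis,Cnbhd} offers a way around such conditions,
but treats an implication by enumerating all functions from the resolutions
of its antecedent to those of its consequent. The proof in~\cite{MO} first
establishes \emph{graded flatness}, which reduces support to substates of
bounded size. A second induction then shows that certain auxiliary formulae
express support at finite states. Graded flatness is also known as
\emph{coherence}~\cite{Kontinen,CG}.

Our simplification is to ask less of the auxiliary formula
$\phi^\circ(\bx)$. It need not say that the finite state $\{\bx\}$ supports
$\phi$. We require only that a state support $\phi$ precisely if \emph{all}
tuples from it satisfy $\phi^\circ$. Inquisitive disjunction then becomes
ordinary disjunction in disjoint variables, justified by the prenex law
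\[
\forall\bx\,A(\bx)\vee\forall\by\,B(\by)\;\equiv\;
\forall\bx\by\,\bigl(A(\bx)\vee B(\by)\bigr),
\]
and one induction suffices (Theorem~\ref{fragment}). The underlying ideas of
joining two counterexamples and of shrinking a state to a counterexample are
those of the coherence arguments just cited. Here they verify the translation
directly, and graded flatness is a by-product.

The first application, compactness, follows as in~\cite{MO}. The second is
the Hennessy--Milner theorem for closures of $\omega$-saturated
pseudo-models. Its proof in~\cite{MO} imports the inquisitive
Ehrenfeucht--Fra\"\i ss\'e theorem and the characteristic formulae
of~\cite{CO} (see also~\cite{Otto}), indexed by modal depth and finite
subsignature. We need only that the formulae a state does \emph{not} support
are closed under inquisitive disjunction. Placing such a disjunction under a
modality is a device from~\cite{CO}, and the use of saturation follows the
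pattern of basic modal logic~\cite{BRV}.

Finally, the same observation gives the van Benthem style characterisations
for worlds and for states in one argument, modelled on the classical
preservation theorems~\cite[\S3.2]{CK}. The analysis of persistent boolean
combinations and the chain construction used for states in~\cite{MO} are no
longer needed.

We use just two results without proof: the compactness of $\FO$ and the
existence of $\omega$-saturated elementary extensions.

\section{Inquisitive modal logic}

Fix propositional variables $(p_i)_{i\in I}$, where $I$ is any set. The
notions in this section and in Section~\ref{relsec} are those of~\cite{MO}.

\begin{definition}[pseudo-models, models and closure]
A \emph{pseudo-model} $\M=(W,\Sigma,V)$ has a non-empty set $W$ of
\emph{worlds}, whose subsets are called \emph{states}, a state $V(p_i)$ for
each $i\in I$, and a non-empty set of states $\Sigma(w)$ for each $w\in W$.
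We put $\sigma(w):=\bigcup\Sigma(w)$. If every $\Sigma(w)$ is closed under
subsets, $\M$ is a \emph{model}. The \emph{closure} of $\M$ is the model
$\M\dn=(W,\Sigma\dn,V)$, where $\Sigma\dn(w)$ consists of all subsets of
members of $\Sigma(w)$.
\end{definition}

\begin{definition}[$\INQML$: syntax and semantics]
Formulae are built from the $p_i$ and $\bot$ with $\wedge$, $\idis$, $\to$,
$\Box$ and $\win$. The relation $\M,s\models\phi$, read as ``$s$
\emph{supports} $\phi$'', is defined as follows, with $\M$ suppressed:
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
s\models p_i & s\subseteq V(p_i),\\
s\models\bot & s=\emptyset,\\
s\models\psi\wedge\chi & s\models\psi\text{ and }s\models\chi,\\
s\models\psi\idis\chi & s\models\psi\text{ or }s\models\chi,\\
s\models\psi\to\chi & \text{every }t\subseteq s\text{ that supports }\psi
   \text{ supports }\chi,\\
s\models\Box\psi & \sigma(w)\models\psi\text{ for all }w\in s,\\
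s\models\win\psi & t\models\psi\text{ for all }w\in s\text{ and }t\in\Sigma(w).
\end{array}
\]
\end{definition}

Where a state is expected, a world $w$ stands for $\{w\}$. We abbreviate
$\phi\to\bot$ as $\neg\phi$. Thus a world supports $\neg\phi$ exactly if it
does not support $\phi$. A formula is \emph{persistent} if its support passes
from states to their subsets.

\section{Standard translation}

\subsection{Relational representations}\label{relsec}

\begin{definition}[relational pseudo-models]
A \emph{relational pseudo-model} is a two-sorted structure
$\Mod=(W,S,\in,E,(P_i)_{i\in I})$, with relations ${\in},E\subseteq W\times S$
and $P_i\subseteq W$, that satisfies the two axioms
\[
\forall\lambda\mu\,\bigl(\forall x\,(x\in\lambda\leftrightarrow x\in\mu)
\to\lambda=\mu\bigr),
\qquad
\forall x\,\exists\mu\,Ex\mu .
\]
Here $x,y,z$ range over $W$, and $\lambda,\mu$ over $S$. By the first axiom
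we may regard $S$ as a set of subsets of $W$. We say that $\Mod$
\emph{represents} the pseudo-model $\M(\Mod)=(W,\Sigma,V)$ with
$\Sigma(w)=\{s\in S\colon Ews\}$ and $V(p_i)=P_i$.
\end{definition}

Every pseudo-model has a representation, for example with the full power set
of $W$ as $S$. In general $S$ need not contain $\sigma(w)$, nor the subsets
of its own members.

\subsection{The translation}

We use three kinds of \emph{set terms} $X$: a state variable $\lambda$, the
set $\{\by\}$ of entries of a tuple of world variables, and $\sigma(y)$.
Membership in each of them is first-order, since we can put
\[
z\in\{\by\}\;:=\;\bigvee_l z=y_l,
\qquad
z\in\sigma(y)\;:=\;\exists\mu\,(Ey\mu\wedge z\in\mu).
\]

\begin{definition}[standard translation]\label{st}
To each $\phi\in\INQML$ we assign a first-order formula $\phi^\circ(\bx)$ in
a non-empty tuple $\bx$ of world variables. For a set term $X$ we then write
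\[
\phi^*(X)\;:=\;\forall\bx\,\Bigl(\bigwedge_k x_k\in X\to\phi^\circ(\bx)\Bigr),
\]
with $\bx$ chosen fresh. In the following clauses, $\bx$ and $\by$ are
disjoint tuples of the lengths required by $\psi^\circ$ and $\chi^\circ$:
\begin{align*}
p_i^\circ(x)&:=P_ix,\\
\bot^\circ(x)&:=x\neq x,\\
(\psi\wedge\chi)^\circ(\bx,\by)&:=\psi^\circ(\bx)\wedge\chi^\circ(\by),\\
(\psi\idis\chi)^\circ(\bx,\by)&:=\psi^\circ(\bx)\vee\chi^\circ(\by),\\
(\psi\to\chi)^\circ(\by)&:=\psi^*(\{\by\})\to\chi^\circ(\by),\\
(\Box\psi)^\circ(y)&:=\psi^*(\sigma(y)),\\
(\win\psi)^\circ(y)&:=\forall\mu\,\bigl(Ey\mu\to\psi^*(\mu)\bigr).
\end{align*}
The \emph{standard translation} of $\phi$ is $\phi^*(\lambda)$ for states and
$\phi^*(\{x\})$ for worlds.
\end{definition}

For example, $(p\idis\neg p)^\circ(x,y)$ is equivalent to $Px\vee\neg Py$.
This does not say that $\{x,y\}$ supports $p\idis\neg p$. But it holds of all
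pairs from a state exactly if $P$ is constant on that state.

\begin{theorem}[$\INQML$ as a fragment of $\FO$; cf.\ {\cite[Prop.~3.10]{MO}}]
\label{fragment}
Let $\Mod$ be a relational pseudo-model and $\M=\M(\Mod)$. For every
$\phi\in\INQML$ and every $s\subseteq W$, whether in $S$ or not,
\[
\M,s\models\phi\iff
\Mod\models\phi^\circ(\bw)\text{ for all tuples $\bw$ from $s$}.\tag{$*$}
\]
In particular, $\M,s\models\phi$ iff $\Mod\models\phi^*(s)$ for $s\in S$, and
$\M,w\models\phi$ iff $\Mod\models\phi^*(\{w\})$ for $w\in W$.
\end{theorem}

\begin{proof}
We use induction on $\phi$. Whenever $(*)$ holds for a formula $\psi$, it
shows that $\psi$ is persistent and that $\psi^*(X)$ expresses support of
$\psi$ by the set that $X$ denotes.

For $p_i$ and $\bot$, $(*)$ is the definition of support. For
$\psi\wedge\chi$, universal quantifiers over $s$ distribute over conjunction;
if $s=\emptyset$, all of them hold vacuously.

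The state $s$ fails to support $\psi\idis\chi$ iff it contains a tuple
falsifying $\psi^\circ$ and a tuple falsifying $\chi^\circ$. By
concatenation, this holds iff it contains a tuple falsifying
$(\psi\idis\chi)^\circ$.

The state $s$ fails to support $\psi\to\chi$ iff some $t\subseteq s$ supports
$\psi$ and contains a tuple $\bw$ falsifying $\chi^\circ$. As $\psi$ is
persistent, we may take $t=\{\bw\}$. So this holds iff some tuple $\bw$ from
$s$ satisfies $\psi^*(\{\bw\})\wedge\neg\chi^\circ(\bw)$, that is, falsifies
$(\psi\to\chi)^\circ$.

Finally, $(\Box\psi)^\circ(w)$ says that $\sigma(w)$ supports $\psi$, and
$(\win\psi)^\circ(w)$ says that every member of $\Sigma(w)$ does. Requiring
this for all $w\in s$ is the definition of support for $\Box\psi$ and
$\win\psi$, respectively.
\end{proof}

\begin{corollary}\label{closure}
Over every pseudo-model $\M$, all formulae are persistent, and each state
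supports the same formulae in $\M$ as in $\M\dn$.
\end{corollary}

\begin{proof}
Persistency is read off $(*)$. The second claim is an induction in which
only $\win\psi$ needs attention, since $W$, $V$ and $\sigma$ are unchanged.
By persistency, all members of $\Sigma(w)$ support $\psi$ iff all members of
$\Sigma\dn(w)$ do.
\end{proof}

\begin{remark}[comparison with \cite{MO}]
If $\phi^\circ$ has $n$ variables, $(*)$ shows that a state supports $\phi$
iff all its subsets of size at most $n$ do. This is graded flatness. In the
clause for $\wedge$ one may let the shorter tuple be an initial segment of
the longer, with no change to the proof. Then $n$ is exactly the bound
$\flat(\phi)+1$ of~\cite[Prop.~3.7]{MO}.

Our $\phi^*$ is a different formula from the translation in~\cite{MO}, and
can be much shorter. There the modal clauses repeat the translation of their
argument for each variable, so that $\phi_{d+1}=p\idis\Box\phi_d$ gives size
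exponential in $d$. Here each subformula occurrence is translated once, and
$\psi^\circ$ has at most as many free variables as $\psi$ has leaves. A
modality therefore adds $O(|\phi|)$ symbols, counting a variable as one
symbol. An implication adds $O(1)$ symbols for each pair of a leaf of its
antecedent and a leaf of its consequent, and no pair is counted twice. The
total size is $O(|\phi|^2)$.
\end{remark}

\section{Compactness for $\INQML$}

Compactness was first obtained from a completeness theorem~\cite{Cthesis}.
The following reduction to $\FO$ is the one in~\cite[Prop.~4.1]{MO}.

\begin{proposition}[compactness]
Suppose that each finite subset of $\Phi\subseteq\INQML$ is supported by a
non-empty state of some pseudo-model. Then $\Phi$ is supported by a non-empty
state of some model.
\end{proposition}

\begin{proof}
Take the two axioms for relational pseudo-models, the formula
$\exists x\,(x\in\lambda)$, and all $\phi^*(\lambda)$ with $\phi\in\Phi$. By
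Theorem~\ref{fragment} this set is finitely satisfiable, so some $\Mod,s$
satisfies it. Then $s$ is non-empty and supports $\Phi$ in $\M(\Mod)$. By
Corollary~\ref{closure} it also does so in the model $\M(\Mod)\dn$.
\end{proof}

\section{A Hennessy--Milner class for $\INQML$}

For a relation $Z\subseteq W\times W'$, call states $s\subseteq W$ and
$s'\subseteq W'$ \emph{$Z$-matched} if each world in either of them is
$Z$-related to a world in the other. We use the bisimulation game
of~\cite{CO} in its usual relational form.

\begin{definition}[inquisitive bisimulation]
A \emph{bisimulation} between models $\M$ and $\M'$ is a relation
$Z\subseteq W\times W'$ such that, whenever $wZw'$, the two worlds agree on
all $p_i$, each member of $\Sigma(w)$ is $Z$-matched with a member of
$\Sigma'(w')$, and vice versa. The union $\sim$ of all bisimulations is again
a bisimulation. States are \emph{bisimilar}, also written $\sim$, if they are
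$\sim$-matched.
\end{definition}

Let $\Th(s)$ be the set of formulae that $s$ supports. By
Corollary~\ref{closure} it does not matter whether this is computed in a
pseudo-model or in its closure. For worlds, $w\equiv w'$ means
$\Th(w)=\Th(w')$. As in~\cite{MO}, states are \emph{bulk-equivalent} if they
are $\equiv$-matched. We include the routine proof of bisimulation
invariance~\cite{CO}.

\begin{lemma}\label{invariance}
Bisimilar states support the same formulae.
\end{lemma}

\begin{proof}
Let $s\sim s'$ and use induction on formulae. The cases $p_i$, $\bot$,
$\wedge$ and $\idis$ are immediate. For $\to$, each $t\subseteq s$ is
bisimilar to $\{v'\in s'\colon v\sim v'\text{ for some }v\in t\}$, and
symmetrically for subsets of $s'$. For the modalities, let $w\sim w'$. Each
member of $\Sigma(w)$ is bisimilar to a member of $\Sigma'(w')$ and vice
versa, which settles $\win$. Taking unions gives $\sigma(w)\sim\sigma'(w')$,
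which settles $\Box$.
\end{proof}

A structure is \emph{$\omega$-saturated} if it realises every set of formulae
in one free variable, with finitely many parameters, that is finitely
satisfiable in it. Every structure has an $\omega$-saturated elementary
extension~\cite[\S5.1]{CK}. A \emph{point} of a relational pseudo-model is an
element $a$ of either sort. If $a$ is a world, we continue to read it as the
state $\{a\}$, so that $x\in a$ means $x=a$.

The next lemma drives both remaining results.

\begin{lemma}[one-sided matching]\label{matching}
Let $a'$ be a point of an $\omega$-saturated relational pseudo-model $\Mod'$,
and let $s$ be any state of any pseudo-model. If $\Th(a')\subseteq\Th(s)$,
then $s$ is bulk-equivalent to a subset of $a'$.
\end{lemma}

\begin{proof}
Let $w\in s$ and $\alpha\in\Th(w)$. Then $s$ does not support $\neg\alpha$,
so neither does $a'$. Hence a non-empty subset of $a'$ supports $\alpha$, and
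by persistency so does a world in $a'$. Since $\Th(w)$ is non-empty and
closed under $\wedge$, the set
\[
\{x\in a'\}\cup\{\alpha^*(\{x\})\colon\alpha\in\Th(w)\}
\]
is finitely satisfiable in $\Mod'$. A realisation is a world $w'\in a'$ with
$\Th(w)\subseteq\Th(w')$. As negation is classical at worlds, $w\equiv w'$.
So the worlds of $a'$ that are equivalent to some world of $s$ form the
required subset.
\end{proof}

\begin{theorem}[Hennessy--Milner; cf.\ {\cite[Rem.~5.4, Cor.~5.6]{MO}}]
\label{HM}
Let $\Mod$ and $\Mod'$ be $\omega$-saturated relational pseudo-models. Between
the models $\M(\Mod)\dn$ and $\M(\Mod')\dn$ the following hold.
\begin{enumerate}
\item[(i)] Worlds $w,w'$ are bisimilar iff $w\equiv w'$.
\item[(ii)] Arbitrary states $s,s'$ are bisimilar iff they are
bulk-equivalent.
\item[(iii)] States $s\in S$ and $s'\in S'$ are bisimilar iff
$\Th(s)=\Th(s')$.
\end{enumerate}
\end{theorem}

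\begin{proof}
For (i), by Lemma~\ref{invariance} it suffices to show that $\equiv$ is a
bisimulation. Equivalent worlds agree on the $p_i$. By symmetry it remains to
consider $w\equiv w'$ and $t\in\Sigma\dn(w)$. We claim that
\[
\{Ew'\lambda\}\cup\{\neg\psi^*(\lambda)\colon\psi\notin\Th(t)\}
\]
is finitely satisfiable in $\Mod'$. The formula $Ew'\lambda$ alone is
satisfiable because $\Sigma'(w')\neq\emptyset$. If
$\psi_1,\dots,\psi_k\notin\Th(t)$ with $k\geq1$, then $t$ witnesses that $w$
does not support $\win(\psi_1\idis\dots\idis\psi_k)$. Neither does $w'$, so
some member of $\Sigma'(w')$ supports none of the $\psi_j$. This proves the
claim.

A realisation is a state $u\in\Sigma'(w')$ with $\Th(u)\subseteq\Th(t)$. By
Lemma~\ref{matching}, $t$ is $\equiv$-matched with a subset of $u$, which is
a member of $\Sigma'\dn(w')$, as required.

Part (ii) is immediate from (i). In (iii), one direction is
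Lemma~\ref{invariance}. For the other, apply Lemma~\ref{matching} both ways
to see that $s$ and $s'$ are bulk-equivalent, and use (ii).
\end{proof}

We turn to the characterisation theorems, and treat worlds and states
together. Let $\K$ be one of two classes of pairs $(\Mod,a)$, where $\Mod$ is
a relational pseudo-model. In the \emph{world case}, $a$ is a world. In the
\emph{state case}, $a$ is a non-empty member of $S$. Both classes are
first-order axiomatisable. We write $\psi^*$ for the standard translation of
the appropriate kind.

Let $(\Mod,a)\dn$ be a representation of $\M(\Mod)\dn$ whose second sort, in
the state case, contains all subsets of $a$. It will not matter which one is
chosen.

\begin{corollary}[van Benthem style characterisation; cf.\
{\cite[Cors.~5.8, 5.11]{MO}}]\label{vB}
Let $\theta\in\FO$ have one free variable, of the sort appropriate to $\K$.
Then $\theta$ is equivalent over $\K$ to $\psi^*$ for some $\psi\in\INQML$
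if and only if the following hold.
\begin{enumerate}
\item[(a)] For all $(\Mod,a)\in\K$, $\Mod\models\theta(a)$ iff
$(\Mod,a)\dn\models\theta(a)$.
\item[(b)] $\theta$ is invariant under $\sim$ among the members of $\K$ that
represent models.
\item[(c)] In the state case, if $(\Mod,a)\dn\models\theta(a)$ and
$\emptyset\neq b\subseteq a$, then $(\Mod,a)\dn\models\theta(b)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are necessary by Theorem~\ref{fragment},
Corollary~\ref{closure} and Lemma~\ref{invariance}. For the converse, let
$\Gamma$ be the set of all $\psi\in\INQML$ such that $\theta$ implies
$\psi^*$ over $\K$. It contains $\neg\bot$ and is closed under $\wedge$. So
by the compactness of $\FO$ it suffices to show that $\Mod\models\theta(a)$
whenever $(\Mod,a)\in\K$ and $\Gamma\subseteq\Th(a)$. By
Theorem~\ref{fragment}, passing to an elementary extension does not change
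$\Th(a)$, so we may assume that $\Mod$ is $\omega$-saturated.

Let $\psi_1,\dots,\psi_k\notin\Th(a)$, where $k\geq0$. Since $a$ is
non-empty, the formula $\bot\idis\psi_1\idis\dots\idis\psi_k$ is not in
$\Th(a)$, and hence not in $\Gamma$. So some member of $\K$ satisfies
$\theta$ and all the $\neg\psi_j^*$. By compactness there is
$(\Mod',a')\in\K$ with $\Mod'\models\theta(a')$ and
$\Th(a')\subseteq\Th(a)$, and we may take $\Mod'$ to be $\omega$-saturated.

By Lemma~\ref{matching}, $a$ is bulk-equivalent to some $b\subseteq a'$. This
$b$ is non-empty, so in the world case it is $a'$ itself. By
Theorem~\ref{HM}, $a$ and $b$ are bisimilar in the closures. Now
$(\Mod',a')\dn$ satisfies $\theta(a')$ by~(a), and hence $\theta(b)$, using
(c) in the state case. Then $(\Mod,a)\dn\models\theta(a)$ by~(b), and
$\Mod\models\theta(a)$ by~(a).
\end{proof}

\begin{remark}
As in~\cite{MO}, the equivalence in the state case concerns non-empty states.
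We have restricted (a)--(c) to non-empty states too. This only weakens the
hypotheses of the substantial direction, and it is needed for the other one.
Indeed, $\exists x\,(x\in\lambda)$ is equivalent to $(\neg\bot)^*$ on
non-empty states, but does not persist to the empty state.
\end{remark}

\section{Conclusion}

Support for an $\INQML$-formula is a universal condition on tuples from the
state, with a first-order matrix that can be read off the formula. Taking
this as the induction hypothesis yields the standard translation, persistency
and graded flatness at once. Beyond it, the Hennessy--Milner theorem and the
characterisation theorems need only bisimulation invariance and the one-sided
matching lemma, whatever the size of the signature. The characterisations
of~\cite{CO}, which concern proper models alone and include the finite case,
are different results and are not addressed by these arguments.

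\end{document}
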